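\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\D}[2]{D\left({#1}\,\middle\|\,{#2}\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{{\bar{b}}}
\newcommand{\bk}{{\bar{k}}}
\newcommand{\bgam}{{\bar{\gamma}}}
\newcommand{\bdel}{{\bar{\delta}}}

\title{Two-variable Recurrence Relations by Induction:\\ A Short Proof of the Kulik--Shachnai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The success probability of a randomized branching algorithm is bounded from below by a recurrence of the form
$$p(b,k)=\min_{1\leq j\leq N}\ \sum_{i=1}^{r_j}\bgam^j_i\cdot p(b-\bb^j_i,\,k-\bk^j_i).$$
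Kulik and Shachnai proved that $\frac1k\ln p(\floor{\alpha k},k)$ tends to $-M$, where $M$ is the largest $\alpha$-branching number of a term of the recurrence. Their proof passes to a random walk controlled by an adversary and extends the method of types to such walks.

We give a short proof that uses no random process. We place $p$ between two explicit functions and verify both bounds by induction on $b$. The upper bound is an exponential. The lower bound replaces the exponential by a high power of a linear function, truncated at zero. The same argument yields the sharper estimate
$e^{-Mk-O(\sqrt{k\ln k})}\leq p(\floor{\alpha k},k)\leq e^{-Mk}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A branching algorithm can be turned into a parameterized approximation algorithm by following one random branch at each step and repeating the whole run many times. This is the {\em randomized branching} technique of Kulik and Shachnai~\cite{KS19,KS20}.

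Their first example concerns Vertex Cover. As long as the graph has a vertex $v$ of degree at least $3$, add $v$ to the cover with probability $\gamma$, and otherwise add three neighbors of $v$. A minimum cover contains either $v$ or all three neighbors. Hence, if the graph has a cover of size $k$, the chance of ending with at most $b$ vertices is at least $p(b,k)$, where
\begin{equation}
\label{eq:vc}
p(b,k)=\min\begin{cases}
\gamma\cdot p(b-1,k-1)+(1-\gamma)\cdot p(b-3,k)\\
\gamma\cdot p(b-1,k)+(1-\gamma)\cdot p(b-3,k-3)
\end{cases}
\end{equation}
with the initial conditions given in~\eqref{eq:rec} below. About $1/p(\floor{\alpha k},k)$ runs then produce an $\alpha$-approximation with constant probability, so the running time is set by the rate at which $p(\floor{\alpha k},k)$ decays. The main theorem of~\cite{KS19} determines this rate for every recurrence of this kind.

\subsection{Our Results}
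\label{sec:results}

We give an elementary proof of that theorem in its full generality. We begin with the definitions, all of which are due to Kulik and Shachnai.

A {\em term} is a triple $(\bb,\bk,\bgam)$ of vectors of a common length $r$. The entries of $\bb$ are positive integers, the entries of $\bk$ are non-negative integers that are not all zero, and $\bgam$ is a probability distribution with positive entries.\footnote{Positivity of $\bgam$ is also required in~\cite[Section~6]{KS19}.} We call the indices $1\leq i\leq r$ the {\em options} of the term. The {\bf composite recurrence} of the terms $(\bb^j,\bk^j,\bgam^j)$, $1\leq j\leq N$, of lengths $r_1,\ldots,r_N$, is the function $p:\mathbb{Z}\times\mathbb{Z}\to[0,1]$ given by
\begin{equation}
\label{eq:rec}
p(b,k)=\begin{cases}
0 & \text{if } b<0,\\
1 & \text{if } b\geq 0 \text{ and } k\leq 0,\\[2pt]
\displaystyle\min_{1\leq j\leq N}\ \sum_{i=1}^{r_j}\bgam^j_i\cdot p(b-\bb^j_i,\,k-\bk^j_i) & \text{otherwise.}
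\end{cases}
\end{equation}
We write $\D{\bdel}{\bgam}=\sum_i\bdel_i\ln(\bdel_i/\bgam_i)\geq 0$ for the Kullback--Leibler divergence, with $0\ln 0=0$.

\begin{definition}
The {\bf critical ratio} of a term $(\bb,\bk,\bgam)$ is the least value of $\bb_i/\bk_i$ over the options with $\bk_i\neq0$.
\end{definition}

Call an option $i$ {\em safe} if $\alpha\bk_i-\bb_i>0$. Thus $\alpha$ exceeds the critical ratio of a term exactly when the term has a safe option.

\begin{definition}
Let $\alpha$ exceed the critical ratio of $(\bb,\bk,\bgam)$. A distribution $\bdel$ on the options is {\bf feasible} if $\bdel\cdot(\alpha\bk-\bb)\geq0$. The {\bf $\alpha$-branching number} of the term is
$$\min\left\{\frac{\D{\bdel}{\bgam}}{\bdel\cdot\bk}\ \middle|\ \bdel \text{ is feasible}\right\}.$$
\end{definition}

The feasible distributions form a non-empty compact set on which $\bdel\cdot\bk\geq1/\alpha$, so the minimum is attained and is non-negative.

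\begin{theorem}
\label{thm:main}
Let $p$ be the composite recurrence of $N$ terms, and let $\alpha$ exceed the critical ratio of each of them. Let $M_j$ be the $\alpha$-branching number of the $j$-th term, and let $M=\max_j M_j$. Then
\begin{equation}
\label{eq:limit}
\lim_{k\to\infty}\frac{\ln p(\floor{\alpha k},k)}{k}=-M.
\end{equation}
More precisely, as $k\to\infty$,
\begin{equation}
\label{eq:rate}
-Mk-O\big(\sqrt{k\ln k}\big)\ \leq\ \ln p(\floor{\alpha k},k)\ \leq\ -Mk,
\end{equation}
where the implied constant depends only on $\alpha$ and the terms.
\end{theorem}

Equation~\eqref{eq:limit} is Theorem~3 of~\cite{KS19}. The estimate~\eqref{eq:rate} comes out of our proof with no extra work. In~\cite{KS19} the upper bound on $p$ carries a polynomial factor, and the lower bound has no explicit error term.

\subsection{Exponentials, Powers and Induction}
\label{sec:idea}

We explain the idea informally on the recurrence~\eqref{eq:vc}. One-variable recurrences are solved by substituting an exponential, so let us try the same here. Write $s=b-\alpha k$ for the {\em slack} in the budget, and substitute $e^{-Mk+\lambda s}$ for $p$, where $\lambda\geq 0$. The two lines of~\eqref{eq:vc} multiply this function by
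$$Z_1(\lambda)=\gamma e^{M+\lambda(\alpha-1)}+(1-\gamma)e^{-3\lambda}
\qquad\text{and}\qquad
Z_2(\lambda)=\gamma e^{-\lambda}+(1-\gamma)e^{3M+3\lambda(\alpha-1)}.$$
The definition of $M$ turns out to say that the least value of these factors, over both lines and all $\lambda\geq0$, is exactly $1$.

\paragraph{Exponentials.} At a value of $\lambda$ where one factor equals $1$, the exponential bounds $p$ from above, by induction. Since no factor is below $1$, every exponential also passes the induction step for a {\em lower} bound. What fails is the initial condition: $p$ vanishes for $b<0$, and an exponential does not.

\paragraph{Powers.} We therefore replace $e^{\lambda s}$ by $s_+^q$, where $s_+=\max\{s,0\}$ and $q$ is large. This function does vanish for negative slack. Moreover, a step that changes the slack by $\Delta$ multiplies it by
$$\left(1+\frac{\Delta}{s}\right)_+^q\approx e^{\lambda\Delta},\qquad\text{where }\lambda=\frac qs.$$
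So near each point the power behaves like an exponential, whose rate $\lambda$ depends on the point. The dependence is harmless, because $Z_j(\lambda)\geq1$ holds for {\em every} $\lambda\geq 0$. When $\lambda$ is too large for the approximation to be valid, a safe option pays for the step on its own. A single function thus serves all terms at once, and we never need to know which term attains the minimum in the recurrence.

\subsection{Related Work}

The only earlier proofs of~\eqref{eq:limit} known to us are those of Kulik and Shachnai. The conference version~\cite{KS20} uses a slightly different definition of the recurrence, and the later proof in~\cite[Section~6]{KS19} is the simpler of the two. It represents $p$ by a random walk against an optimal adaptive strategy and counts the sequences of a given type that are consistent with a strategy. It then uses Pinsker's inequality to treat walks with favorable drift, and transfers the result to the general case by a change of measure. None of these steps is needed here. Esmer and Kulik~\cite{EK24} analyze a related framework by binomial tail bounds; their random steps add one vertex at a time.

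Several ingredients of our proof are classical. The upper bound is Chernoff's argument~\cite{Ch52} written as an induction. Eppstein~\cite{Ep06} also bounds multivariate branching recurrences from above by an optimized exponential, and obtains his matching lower bound from a random walk. Lemma~\ref{lem:char} is an instance of the duality between relative entropy and moment generating functions, proved by the usual exponential tilting (see~\cite{DZ98}). Cerf and Petit~\cite{CP11} used convex duality to prove Cram\'er's theorem for independent, identically distributed variables without the law of large numbers.

Verifying explicit upper and lower bounds for a bivariate recurrence by induction is the method of Elvey Price, Fang and Wallner~\cite{EFW21} in enumeration. High powers of a function that vanishes on a boundary are familiar barriers in the theory of elliptic equations (see~\cite[Chapter~9]{GT01}). Our contribution is the observation that such a barrier settles the lower bound for composite recurrences. No result from the works above is assumed in the proof.

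\subsection{Organization}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:discussion} closes with a remark and two questions.

\section{The Analysis of Composite Recurrences}
\label{sec:proof}

Fix $p$, $\alpha$ and $M$ as in Theorem~\ref{thm:main}, and let $K=\max_{j,i}\bk^j_i$. We omit the superscript $j$ when dealing with a single term. The {\em characteristic function} of the $j$-th term is
$$Z_j(\lambda)=\sum_i\bgam_i\cdot e^{M\bk_i+\lambda(\alpha\bk_i-\bb_i)},\qquad\lambda\geq0.$$
The definition of $M$ enters only through $M\geq 0$ and the following lemma.

\begin{lemma}
\label{lem:char}
We have $Z_j(\lambda)\geq1$ for all $j$ and all $\lambda\geq0$. Equality holds for some $j$ and some $\lambda\geq0$.
\end{lemma}

The inequality leads to a lower bound on $p$, and the case of equality leads to an upper bound.

\begin{lemma}
\label{lem:lower}
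There is a constant $C>0$ such that, for every sufficiently large integer $q$, the following holds with $\beta=\alpha-1/q$ and $\eps=C/q$. For all integers $b$ and all integers $k\geq-K$,
\begin{equation}
\label{eq:lower}
p(b,k)\ \geq\ (\eps/q)^q\cdot e^{-M(k+K)-\eps b}\cdot\big(b-\beta(k+K)\big)_+^q .
\end{equation}
\end{lemma}

\begin{lemma}
\label{lem:upper}
There is $\lambda\geq0$ such that $p(b,k)\leq e^{-Mk+\lambda(b-\alpha k)}$ for all integers $b$ and $k$.
\end{lemma}

In~\eqref{eq:lower}, the shift by $K$ allows the last step to overshoot $k=0$. Taking $\beta<\alpha$ makes the bound positive at $(\floor{\alpha k},k)$ for large $k$. The factor $e^{-\eps b}$ keeps the bound below $1$ and absorbs the error of approximating an exponential by a power.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=\floor{\alpha k}$. Lemma~\ref{lem:upper} gives $\ln p(b,k)\leq-Mk$. For the other direction, apply Lemma~\ref{lem:lower} with $q=\big\lceil\sqrt{k/\ln k}\,\big\rceil$. For large $k$ we have $b-\beta(k+K)\geq k/q-1-\alpha K\geq1$, and so
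$$\ln p(b,k)\ \geq\ q\ln\frac{C}{q^2}-M(k+K)-\frac{C\alpha k}{q}\ =\ -Mk-O\big(\sqrt{k\ln k}\big).$$
This proves~\eqref{eq:rate}, and hence~\eqref{eq:limit}.
\end{proof}

\subsection{The Characteristic Functions}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Fix $j$ and $\lambda\geq0$, and let $\bdel$ be a feasible distribution that attains $M_j$. By convexity of the exponential,
\begin{equation}
\label{eq:jensen}
Z_j(\lambda)\ \geq\sum_{i:\,\bdel_i>0}\bdel_i\cdot e^{M\bk_i-\ln(\bdel_i/\bgam_i)+\lambda(\alpha\bk_i-\bb_i)}
\ \geq\ e^{M\,\bdel\cdot\bk-\D{\bdel}{\bgam}+\lambda\,\bdel\cdot(\alpha\bk-\bb)}\ \geq\ 1.
\end{equation}
The last step holds because $\D{\bdel}{\bgam}=M_j\,\bdel\cdot\bk\leq M\,\bdel\cdot\bk$ and $\bdel$ is feasible.

Now take $j$ with $M_j=M$. The summand of a safe option tends to infinity with $\lambda$, so $Z_j$ attains its minimum over $[0,\infty)$ at some point $\lambda$. At this point $Z_j'(\lambda)\geq0$ and $\lambda Z_j'(\lambda)=0$. Define a distribution by
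$$\bdel_i=\bgam_i\cdot e^{M\bk_i+\lambda(\alpha\bk_i-\bb_i)}\big/Z_j(\lambda).$$
Then $\bdel\cdot(\alpha\bk-\bb)=Z_j'(\lambda)/Z_j(\lambda)\geq 0$, so $\bdel$ is feasible. By the definition of $M_j=M$,
$$M\,\bdel\cdot\bk\ \leq\ \D{\bdel}{\bgam}\ =\ M\,\bdel\cdot\bk+\frac{\lambda Z_j'(\lambda)}{Z_j(\lambda)}-\ln Z_j(\lambda)\ =\ M\,\bdel\cdot\bk-\ln Z_j(\lambda).$$
Therefore $Z_j(\lambda)\leq1$.
\end{proof}

\subsection{The Lower Bound}

We first transfer the inequality $Z_j\geq1$ from exponentials to powers.

\begin{claim}
\label{claim:step}
There is a constant $C>0$ such that, for every sufficiently large integer $q$ and $\beta=\alpha-1/q$, every term satisfies
$$\sum_i\bgam_i\cdot e^{M\bk_i+C/q}\cdot\big(s+\beta\bk_i-\bb_i\big)_+^q\ \geq\ s^q\qquad\text{for all } s>0.$$
\end{claim}

\begin{proof}
There are finitely many terms and increasing $C$ only helps, so it suffices to treat one term, say the $j$-th. Put $\lambda=q/s$ and $x_i=\lambda(\beta\bk_i-\bb_i)$. After dividing by $s^q$, we have to show that
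\begin{equation}
\label{eq:step}
\sum_i\bgam_i\cdot e^{M\bk_i+C/q}\cdot\left(1+\frac{x_i}{q}\right)_+^q\ \geq\ 1.
\end{equation}
Fix a safe option $\ell$, and let $d=\alpha\bk_\ell-\bb_\ell>0$ and $\Lambda=2/(d\bgam_\ell)$. For large $q$ we have $\beta\bk_\ell-\bb_\ell\geq d/2$, and in particular $\beta>0$.

If $\lambda\geq\Lambda$ then $x_\ell\geq1/\bgam_\ell$. By Bernoulli's inequality, the $\ell$-th summand of~\eqref{eq:step} alone is at least $\bgam_\ell(1+x_\ell)\geq1$.

If $\lambda<\Lambda$ then every $|x_i|$ is at most the constant $X=\Lambda\max_i(\alpha\bk_i+\bb_i)$. Since $\ln(1+y)\geq y-y^2$ for $|y|\leq\frac12$, for $q\geq2X$ we get
$$q\ln\left(1+\frac{x_i}{q}\right)\ \geq\ x_i-\frac{X^2}{q}\ \geq\ \lambda(\alpha\bk_i-\bb_i)-\frac{\Lambda K+X^2}{q}.$$
With $C=\Lambda K+X^2$, the sum in~\eqref{eq:step} is thus at least $Z_j(\lambda)$, which is at least $1$ by Lemma~\ref{lem:char}.
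\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take $C$ and $q$ as in Claim~\ref{claim:step}, with $q$ large enough that $\beta>0$. Let $f(b,k)$ be the right-hand side of~\eqref{eq:lower}, and let $s=b-\beta(k+K)$. Note that $s\leq b$, as $k\geq-K$. We use induction on $b$.

If $s\leq0$ then $f(b,k)=0$ and there is nothing to prove. This includes the base case $b<0$. So assume $0<s\leq b$. If $k\leq0$ then, using $y\leq e^y$,
$$f(b,k)\ \leq\ e^{-\eps b}(\eps b/q)^q\ \leq\ 1\ =\ p(b,k).$$
If $k>0$ then $k-\bk_i\geq-K$ and $b-\bb_i<b$ for every option $i$ of every term. By the induction hypothesis, every term satisfies
$$\sum_i\bgam_i\cdot p(b-\bb_i,k-\bk_i)\ \geq\ (\eps/q)^q\,e^{-M(k+K)-\eps b}\sum_i\bgam_i\cdot e^{M\bk_i+\eps\bb_i}\big(s+\beta\bk_i-\bb_i\big)_+^q\ \geq\ f(b,k),$$
where the last step uses $\eps\bb_i\geq C/q$ and Claim~\ref{claim:step}. Taking the minimum over the terms gives $p(b,k)\geq f(b,k)$.
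\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By Lemma~\ref{lem:char} there are $j$ and $\lambda\geq0$ with $Z_j(\lambda)=1$. Let $g(b,k)=e^{-Mk+\lambda(b-\alpha k)}$. We show $p\leq g$ by induction on $b$. If $b<0$ then $p(b,k)=0$, and if $b\geq0\geq k$ then $g(b,k)\geq1$. In the remaining case we bound the minimum in~\eqref{eq:rec} by its $j$-th term:
$$p(b,k)\ \leq\ \sum_i\bgam_i\cdot g(b-\bb_i,k-\bk_i)\ =\ Z_j(\lambda)\cdot g(b,k)\ =\ g(b,k).\qedhere$$
\end{proof}

\section{Discussion}
\label{sec:discussion}

Composite recurrences can thus be analyzed in the same way as ordinary branching recurrences, by a characteristic equation and an induction. We end with a remark and two questions.

\begin{itemize}
\item The $\alpha$-branching number of a term is the largest $m$ for which some $\lambda\geq0$ satisfies
$$\sum_i\bgam_i\cdot e^{m\bk_i+\lambda(\alpha\bk_i-\bb_i)}\leq1.$$
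Indeed, Lemma~\ref{lem:char} for $N=1$ shows that the branching number has this property, and for any larger $m$ the computation in~\eqref{eq:jensen} makes the sum exceed $1$. This is a convex program in two variables, whatever the number of options.

\item We do not claim that the error term in~\eqref{eq:rate} is optimal. What is the true order of $\ln p(\floor{\alpha k},k)+Mk$ in the worst case?

\item Kulik and Shachnai~\cite[Section~7]{KS19} ask for a tight analysis of systems of recurrences in several functions, which we have not treated. Can such systems be handled by truncated powers, with one weight for each function?
\end{itemize}

\end{document}
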